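\documentclass[a4paper, 11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, bm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Gsc}{\Gamma_{\mathrm{sc}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\comm}{comm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
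\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Decomposed Levi subgroups in arbitrary covers of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.-W.~Li proved that Levi subgroups are decomposed, in the sense of Heiermann and Wu, in the Brylinski--Deligne covers of symplectic groups and of special orthogonal groups other than the split $\SO(4)$. We determine the decomposed Levi subgroups in all finite topological covers of symplectic, special orthogonal, full orthogonal, unitary, quaternionic unitary and general spin groups, over every local field of characteristic $\neq 2$. In the non-Archimedean case, apart from a few small groups treated separately, the obstruction is one bicharacter of the abelianization. We find exactly which bicharacters occur, and classify the covers up to enlargement of the kernel. As a consequence, Li's theorem has a converse: over a local field $\neq \CC$, a cover of an isotropic $\SO(n)$ with $n \geq 5$ has only decomposed Levi subgroups if and only if it is a Brylinski--Deligne cover up to enlargement of the kernel.
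\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & Primary 22E50; Secondary 11F70, 19C09 \\
\textbf{Keywords} & topological central extension, BD-cover, classical groups
\end{tabular}}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $G$ be a classical group over a local field $F$ with $\mathrm{char}(F) \neq 2$, and let
\[ 1 \to \bmu_m \to \tilde{G} \to G(F) \to 1 \]
be a topological central extension by the complex $m$-th roots of unity, called an $m$-fold cover. A Levi subgroup $M \subset G$ is a product of general linear groups and a smaller classical group. Its preimage $\tilde{M} \subset \tilde{G}$ is \emph{decomposed} if the preimages of these factors commute with one another. This is equivalent to $\tilde{M}$ being their external Baer sum \cite[Proposition 4.5]{Li25}.

The notion comes from the work of Heiermann and Wu \cite{HW25}, who describe Bernstein components of $\tilde{G}$ in terms of affine Hecke algebras when Levi subgroups are decomposed. Their covers are otherwise arbitrary, and their groups include the unitary and full orthogonal ones. Li \cite{Li25} therefore raised the following problem.

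\medskip
\textbf{Problem}. For every classical group $G$, every cover $\tilde{G}$ and every Levi subgroup $M$, decide whether $\tilde{M}$ is decomposed.
\medskip

Li studied the BD-covers, i.e.\ those obtained from the central $\mathbf{K}_2$-extensions of Brylinski and Deligne \cite{BD01}. His main theorem \cite[Corollary 4.6]{Li25} says that all their Levi subgroups are decomposed when $G$ is symplectic, or special orthogonal in dimension $\neq 4$. He also treated $\SO(4)$ and the split odd $\GSpin$ groups, gave examples of both behaviors for unitary groups, and gave a partial reduction for full orthogonal groups.

For isotropic, absolutely almost simple, simply connected groups over non-Archimedean fields, all covers are known \cite{Mo68, PR84, Pr04}. Other groups have further covers, on which the Brylinski--Deligne classification gives no information. We shall see that in odd residual characteristic, only a quarter of the classes of covers of an isotropic $\SO(n)$, $n \geq 5$, contain a BD-cover. In this article we solve the Problem with no assumption on the cover.

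\subsection{Main results and strategy}
Call two covers \emph{equivalent} if they become isomorphic after push-out to a common $\bmu_{m'}$. Equivalent covers have the same genuine representations and the same decomposed Levi subgroups. Call a cover \emph{totally decomposed} if all its Levi subgroups are decomposed.

Suppose first that $F$ is non-Archimedean and $G = \SO(W)$, where $W$ is isotropic and $\dim W \geq 5$. Let $\nu$ be the spinor norm, $m_F$ the number of roots of unity in $F$, and $\omega$ the quadratic character of $F^\times$ attached to $F_\omega := F(\mu_{2m_F})$. The pull-back of a cover to $\Spin(W)(F)$ is described by an element $k \in \Z/m_F\Z$.
\begin{itemize}
\item Every cover determines a symmetric bicharacter $\beta$ of $F^\times/F^{\times 2}$, such that lifts of elements $g, g'$ from different factors of any Levi subgroup have commutator $\beta(\nu(g), \nu(g'))$. A pair $(k, \beta)$ comes from a cover if and only if
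\[ \beta(a, a) = \omega(a)^k \quad \text{for all } a \in F^\times, \]
and it then comes from exactly two equivalence classes (Theorem \ref{thm:main}). This decides the decomposability of each Levi subgroup (Corollary \ref{cor:Levi}).
\item A cover is totally decomposed \emph{if and only if} it is equivalent to a BD-cover (Theorem \ref{thm:converse}). The same holds over $\R$ (Theorem \ref{thm:real}). The ``if'' part is Li's theorem. Both implications can fail when $\dim W = 4$ (Remark \ref{rem:sharp}).
\end{itemize}
For the other groups we obtain the following.
\begin{itemize}
\item The classification holds in a uniform way for full orthogonal, unitary, quaternionic orthogonal and general spin groups, with $F^\times/F^{\times 2}$ replaced by the abelianization of $G(F)$. No group is assumed quasisplit.
\item For BD-covers of unitary groups, decomposability is equivalent to an explicit divisibility condition (Proposition \ref{prop:unitary}). For isotropic unitary groups of dimension $\geq 3$ relative to a non-Archimedean $E|F$, totally decomposed covers that are not equivalent to BD-covers exist exactly when $F$ is dyadic and $E = F_\omega$ (Theorem \ref{thm:converse}).
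\item For the remaining small dimensions, and for Archimedean fields, we list all commutator pairings that occur (Propositions \ref{prop:small-stable}, \ref{prop:small-GL2} and \ref{prop:arch}). Covers of symplectic groups and of their inner forms are always totally decomposed (Proposition \ref{prop:reduction}).
\end{itemize}

Our method is to enlarge $W$. Once two hyperbolic planes have been added, an element can be moved to an unused plane without changing its commutators. This produces $\beta$ and the relation between $\beta$ and $k$. The device is borrowed from Milnor's treatment of symbols \cite[\S\S 8--9]{Mi71}, and the relation is a form of the identity $\{a, a\} = \{a, -1\}$.

The main task is then to show that every cover extends to the larger group. By the known order of the topological fundamental group \cite{Pr04}, it suffices to construct one cover with $k = 1$. For orthogonal groups this cannot be a BD-cover, since these have even $k$. In particular the usual restriction from a linear group, as in \cite{FZ13}, does not give it. We construct it in Proposition \ref{prop:xi}.

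\subsection{Layout}
Generalities on covers and on classical groups occupy \S\ref{sec:cext} and \S\ref{sec:classical}. The extension to larger groups is carried out in \S\ref{sec:stable}. We classify covers and decomposed Levi subgroups in \S\ref{sec:main}, and compare with BD-covers in \S\ref{sec:BD}. Small dimensions and Archimedean fields are treated in \S\ref{sec:small} and \S\ref{sec:arch}.

\subsection{Notation and conventions}
Throughout, $F$ is a local field with $\mathrm{char}(F) \neq 2$. For $F \neq \CC$ we fix an isomorphism from its group $\mu(F)$ of roots of unity onto $\bmu_{m_F}$. The Hilbert symbol of degree $m$ is $(\cdot, \cdot)_{F, m}$, and we put
\[ (a, c) := (a, c)_{F, m_F}, \qquad \omega(a) := (a, -1). \]
If $\zeta$ generates $\mu(F)$, then $\omega = (\cdot, \zeta)_{F, 2}$. Thus $\omega$ is the nontrivial character attached to the quadratic extension $F_\omega = F(\sqrt{\zeta})$. This extension is unramified when the residual characteristic is odd.

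Topological groups are locally compact and second countable, so continuous surjective homomorphisms are open. \emph{Bicharacters} are always continuous and of finite order. A bicharacter is skew-symmetric if $\beta(x, y)\beta(y, x) = 1$, and alternating if $\beta(x, x) = 1$. Subspaces denoted by $U$, $W_i$, etc.\ are non-degenerate.

\section{Topological central extensions}\label{sec:cext}
The equivalence classes of covers of a topological group $\Gamma$ form an abelian group $\Cov(\Gamma)$ under Baer sum. It is contravariant in $\Gamma$, and we write it additively.

Given a cover and commuting elements $g, g' \in \Gamma$, let $\comm(g, g') \in \bmu_m$ be the commutator of any of their lifts. It depends only on the class of the cover, and is multiplicative in that class. It is continuous, invariant under simultaneous conjugation, and satisfies $\comm(g, g')\comm(g', g) = 1$. Moreover $\comm(g, \cdot)$ is a character of the centralizer of $g$. Hence
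\begin{equation}\label{eqn:perfect}
\comm(g, \Delta) = 1 \quad \text{if $\Delta$ is a perfect subgroup centralized by $g$.}
\end{equation}
For the same reason, a cover of a perfect group has at most one splitting, and an automorphism of a perfect group has at most one lift to the cover that fixes $\bmu_m$ pointwise.

The next lemma is standard. It applies to finite abelian groups, and to $F^\times$ and norm-one groups over non-Archimedean fields.

\begin{lemma}\label{lem:abelian}
Let $C$ be an abelian group having an open profinite subgroup with finitely generated quotient. Then $\comm$ is an isomorphism from $\Cov(C)$ onto the group of alternating bicharacters of $C$. Those with values in $\bmu_m$ come from $m$-fold covers.
\end{lemma}
\begin{proof}
Let $\tilde{C}$ be a commutative $m$-fold cover. It has an open subgroup meeting $\bmu_m$ trivially, and the quotient is finitely generated. So $\bmu_m$ injects into a finite quotient of $\tilde{C}$, and $\bmu_m \hookrightarrow \CC^\times$ extends to a continuous character of finite order of $\tilde{C}$. This character splits a push-out of $\tilde{C}$, which proves injectivity.

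An alternating bicharacter $\alpha$ with values in $\bmu_m$ factors through the profinite group $C/\overline{C^m}$, hence through a finite product $\prod_i C_i$ of finite cyclic groups. The cocycle $(x, y) \mapsto \prod_{i < j} \alpha(x_i, y_j)$ has commutator $\alpha$.
\end{proof}

\section{Classical groups and their Levi subgroups}\label{sec:classical}
Let $D$ be $F$, a quadratic extension $E$ of $F$, or a quaternion division algebra over $F$, with its standard involution $a \mapsto \overline{a}$. Let $N: D^\times \to F^\times$ be the identity, the norm or the reduced norm, respectively. Let $W$ be a non-degenerate Hermitian or skew-Hermitian space over $D$. Dimensions are taken over $D$.

We say that the isometry group $G = G(W)$ has \emph{type $\Sp$} if $W$ is symplectic, or Hermitian over a quaternion algebra. The other types are listed below, each with a homomorphism $\nu: G(F) \to C$ and an integer $n_0$.
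\begin{center}
\begin{tabular}{c|c|c|c|c|c}
type & $D$ & form & $C$ & $\nu$ & $n_0$ \\ \hline
$\Un$ & $E$ & skew-Hermitian & $E^1 := \ker N$ & $\det$ & $3$ \\
$\SO$ & $F$ & symmetric & $F^\times/F^{\times 2}$ & spinor norm & $5$ \\
$\Or$ & $F$ & symmetric & $\{\pm 1\} \times F^\times/F^{\times 2}$ & ($\det$, spinor norm) & $5$ \\
$\GSpin$ & $F$ & symmetric & $F^\times$ & Clifford norm & $5$ \\
$\SO^*$ & quaternion & skew-Hermitian & $F^\times/F^{\times 2}$ & spinor norm & $4$
\end{tabular}
\end{center}
In type $\SO^*$, the group $G$ is the identity component of the isometry group, a form of $\SO(2\dim W)$. In type $\Un$, Hermitian forms give the same groups after scaling.

Write $\Gamma(W) := G(W)(F)$. A subspace $U \subset W$ gives an inclusion $\Gamma(U) \subset \Gamma(W)$ compatible with $\nu$, and the groups of orthogonal subspaces commute. Let $\HH$ be the hyperbolic plane. A hyperbolic basis gives an embedding $\GL_d(D) \subset \Gamma(\HH^d)$. In type $\GSpin$ we take the unique algebraic lift on which $\nu = \det$, which agrees with \cite[\S 8]{Li25}. The Levi subgroups come from decompositions $W = \HH^{d_1} \perp \cdots \perp \HH^{d_r} \perp W^\flat$, and
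\begin{equation}\label{eqn:Levi}
M(F) = \GL_{d_1}(D) \times \cdots \times \GL_{d_r}(D) \times \Gamma(W^\flat).
\end{equation}

Only isotropic $W$ matter, so write $W = \HH \perp W_0$. Denote the embedding of $\GL_1(D)$ by $t: D^\times \to \Gamma(\HH)$. If $W_0 = 0$, then \eqref{eqn:Levi} has only one nontrivial factor, except for the torus $\GSpin(\HH) = \Gm^2$. For this torus every bicharacter between the two factors occurs, since it is itself a cocycle. We assume $W_0 \neq 0$ from now on, and attach to a cover of $\Gamma(W)$ the pairing
\begin{equation}\label{eqn:phi}
\phi: D^\times \times \Gamma(W_0) \to \bmu_m, \qquad \phi(a, g) := \comm(t(a), g).
\end{equation}

\begin{proposition}\label{prop:reduction}
The pairing $\phi$ determines the commutators between different factors of every Levi subgroup. The cover is totally decomposed if and only if $\phi = 1$. In type $\Sp$ this always holds.
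\end{proposition}
\begin{proof}
Fix a factor $\GL_{d_i}(D)$ of \eqref{eqn:Levi}. By Witt's theorem we may assume, after conjugation, that $t(D^\times)$ is its first diagonal entry. An element $g$ of another factor then lies in $\Gamma(W_0)$. Since $\GL_{d_i}(D)$ is generated by $t(D^\times)$ and commutators, its character $\comm(\cdot, g)$ is determined by $\phi(\cdot, g)$. The second assertion follows, because $t(D^\times) \times \Gamma(W_0)$ is itself a Levi subgroup. In type $\Sp$ the group $\Gamma(\HH)$ is perfect, so \eqref{eqn:perfect} applies.
\end{proof}

Type $\Sp$ is excluded henceforth. Put
\[ [a] := \nu(t(a)), \qquad C^\circ := \{ [a] : a \in D^\times \} = \nu(\GL_d(D)). \]
Thus $[a] = a\overline{a}^{-1}$ in type $\Un$, $[a] = a$ in type $\GSpin$, and otherwise $[a]$ is the square class of $Na$. For non-Archimedean $F$ we have $C^\circ = C$, except in type $\Or$, where the index is $2$.

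Let $\Omega(W) \subset \Gamma(W)$ be the kernel of $\nu$. Let $\Gsc(W)$ be the group of $F$-points of $\SU(W)$ in type $\Un$, and of $\Spin(W)$ otherwise. We use two standard facts.
\begin{itemize}
\item[(G1)] If $W$ is isotropic and $\dim W \geq 3$, then $\Gsc(W)$ is perfect and maps onto $\Omega(W)$. The kernel is trivial in types $\Un$ and $\GSpin$, and is $\{\pm 1\}$ otherwise. Perfectness follows from the solution of the Kneser--Tits problem over local fields; see \cite{PR85}.
\item[(G2)] For non-Archimedean $F$, the map $\nu: \Gamma(U) \to C$ is surjective if $U$ is isotropic or $\dim U \geq n_0 - 2$. In the second case this follows from the vanishing of $\mathrm{H}^1$ for simply connected groups \cite{BT87}. The spinor norms of the special orthogonal group of an anisotropic quadratic plane are the norms from its splitting field.
\end{itemize}

Suppose $F \neq \CC$. In types $\SO$, $\Or$ and $\SO^*$, the Clifford group (the even one, except in type $\Or$) gives a central extension
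\begin{equation}\label{eqn:Clifford}
1 \to F^\times \to \Gamma^\sharp(W) \to \Gamma(W) \to 1,
\end{equation}
compatible with passage to subspaces; see \cite[\S 13]{KMRT}. The group $\Gamma^\sharp(W)$ contains $\Gsc(W)$, and the Clifford norm $\Gamma^\sharp(W) \to F^\times$ restricts to $z \mapsto z^2$ on $F^\times$. Fix $c_0 \in F^\times$ with $\omega(c_0) = -1$, so that $\chi := (\cdot, c_0)$ satisfies $\chi(-1) = -1$.

\begin{definition}\label{def:kappa}
In types $\SO$, $\Or$ and $\SO^*$, let $\kappa \in \Cov(\Gamma(W))$ be the class of the push-out of \eqref{eqn:Clifford} along $\chi$. In types $\Un$ and $\GSpin$, put $\kappa := 0$.
\end{definition}

We have $2\kappa = 0$, because $\chi^2$ extends to $\Gamma^\sharp(W)$ through the Clifford norm. Orthogonal vectors anticommute in a Clifford algebra. Hence in $\kappa$, elements attached to orthogonal subspaces have commutator $1$, unless the type is $\Or$ and both have determinant $-1$, in which case it is $-1$.

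\begin{lemma}\label{lem:kernel}
Suppose $F \neq \CC$, $W$ is isotropic, $\dim W \geq 3$ and $\nu$ is surjective. Then the kernel of $\Cov(\Gamma(W)) \to \Cov(\Gsc(W))$ is $\nu^* \Cov(C) + \Z\kappa$. In types $\SO$, $\Or$ and $\SO^*$ we have $\kappa \notin \nu^* \Cov(C)$.
\end{lemma}
\begin{proof}
Covers pulled back from $C$ split over $\Omega(W)$. In the three types named, $\kappa$ has a splitting over $\Gsc(W)$ that sends $-1$ to $\chi(-1) = -1$. By uniqueness of splittings, it does not split over $\Omega(W)$. This proves one inclusion and the last assertion.

A class in the kernel is represented by a cover $\tilde{G}$ admitting a continuous homomorphism $s: \Gsc(W) \to \tilde{G}$ over $\Gamma(W)$. After adding $\kappa$ if necessary, $s$ factors through $\Omega(W)$. This splitting over $\Omega(W)$ is unique, so its image is a closed normal subgroup of $\tilde{G}$. The quotient is a cover of $C$ whose pull-back is $\tilde{G}$.
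\end{proof}

\section{Extension to larger groups}\label{sec:stable}
In \S\S\ref{sec:stable}--\ref{sec:small}, the field $F$ is non-Archimedean. We need the following published results.
\begin{itemize}
\item[(K1)] A central $\mathbf{K}_2$-extension of a connected reductive group determines a Weyl- and Galois-invariant quadratic form $Q$ on the cocharacter lattice, compatibly with pull-backs and Baer sums. For simply connected semisimple groups, such forms classify the extensions \cite[Theorem 4.7]{BD01}.
\item[(K2)] Put $B_Q(y, y') := Q(y + y') - Q(y) - Q(y')$. For cocharacters $y, y'$ of a split torus, one has $\comm(y(a), y'(c)) = (a, c)^{B_Q(y, y')}$ in the $m_F$-fold BD-cover \cite[Corollary 3.14]{BD01}.
\item[(K3)] If $H$ is an isotropic, absolutely almost simple, simply connected $F$-group, then $H(F)$ has a universal topological central extension with kernel $\mu(F)$; see \cite{Pr04}, which builds on \cite{Mo68, PR84}. In particular $|\Cov(H(F))| = m_F$. For $\SL_n$ with $n \geq 2$, it is the extension defined by the Hilbert symbol \cite{Mo68}.
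\end{itemize}

Let $K$ be a quadratic \'etale $F$-algebra. By (K3), together with \eqref{eqn:perfect} when $K = F \times F$, the Hilbert symbol of $K$ gives an $\mathrm{Aut}(K|F)$-equivariant isomorphism
\begin{equation}\label{eqn:Moore}
\Hom(\mu(K), \CC^\times) \simeq \Cov(\SL_2(K)).
\end{equation}

We call $W$ \emph{admissible} if it is isotropic, and either $\dim W \geq n_0$ or the pair (type, $\dim W$) is $(\Or, 4)$ or $(\SO^*, 3)$. The last two cases are included for use in \S\ref{sec:small}. For admissible $W$, let
\[ \delta_W \in \Cov(\Gsc(W)) \]
be the class of the $m_F$-fold BD-cover with $Q = 1$ on the shortest coroots. These coroots remain shortest when $W$ is enlarged. So by (K1), $\delta_V$ restricts to $\delta_W$ whenever $W \subset V$.

Fix an admissible $W = \HH_1 \perp W_0$ and put
\[ W' := W \perp \HH_2 \perp \HH_3, \]
where the $\HH_i$ are hyperbolic planes. Let $t_i: D^\times \to \Gamma(\HH_i)$ be the three diagonal entries of $\GL_3(D) \subset \Gamma(W')$.

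\begin{lemma}\label{lem:beta}
For every cover of $\Gamma(W')$ there is a skew-symmetric bicharacter $\beta$ of $C$ such that
\[ \comm(g, g') = \beta(\nu(g), \nu(g')), \qquad g \in \Gamma(U), \; g' \in \Gamma(U'), \]
whenever $U, U'$ are orthogonal subspaces of $W$, or two different planes among the $\HH_i$.
\end{lemma}
\begin{proof}
Let $U$ be a subspace of $W$ or one of the $\HH_i$. Its complement $U^\perp$ in $W'$ contains two orthogonal hyperbolic planes, so $\Omega(U^\perp)$ is perfect by (G1). By \eqref{eqn:perfect}, for $g \in \Gamma(U)$ and $g' \in \Gamma(U^\perp)$, the value $\comm(g, g')$ depends on $g'$ only through $\nu(g')$.

Each $\nu: \Gamma(\HH_i) \to C$ is an open surjection. Therefore $\beta(\nu(g_2), \nu(g_3)) := \comm(g_2, g_3)$, for $g_i \in \Gamma(\HH_i)$, defines a bicharacter of $C$.

If $U, U' \subset W$, replace $g'$ by an element of $\Gamma(\HH_3)$ with the same image in $C$, and then replace $g$ likewise by an element of $\Gamma(\HH_2)$. Neither step changes the commutator, and the formula follows. For two of the planes $\HH_i$, either element may be moved to the unused plane in the same way. Every ordered pair of planes reaches $(\HH_2, \HH_3)$ by such moves, so the formula holds again. Comparing $(\HH_2, \HH_3)$ with $(\HH_3, \HH_2)$ shows that $\beta$ is skew-symmetric.
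\end{proof}

\begin{lemma}\label{lem:parity}
Consider a cover of $\Gamma(W')$ whose class pulls back to $k\delta_{W'}$, where $k \in \Z$. For all $a \in D^\times$ and $c \in F^\times$,
\begin{align}
\comm(t_1(a), t_1(c)) \, \beta([a], [c])^{-1} & = (Na, c)^k, \label{eqn:symbol} \\
\beta([a], [a]) & = \omega(Na)^k. \label{eqn:parity}
\end{align}
\end{lemma}
\begin{proof}
Suppose $D = F$. By Lemma \ref{lem:beta}, the left side of \eqref{eqn:symbol} equals
\[ \comm\left( t_1(a) t_2(a)^{-1}, \; t_1(c) t_3(c)^{-1} \right). \]
The two arguments are the values of short coroots $y, y'$ with $B_Q(y, y') = 1$. We may compute in $\Gsc(W')$, and (K2) gives $(a, c)^k$.

Suppose $D \neq F$, so that $[c] = 1$. The form on $\HH_1$ has matrix $\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$, and $t_1(a) = \diag(a, \overline{a}^{-1})$. Thus $\Gamma(\HH_1)$ contains $\SL_2(F)$, and $t_1(c) \in \SL_2(F)$. Over a separable closure this $\SL_2$ is attached to a root of a simply laced root system. By (K1), after enlarging $m$, its cover is the restriction of $k$ times the standard cover of $\SL_3(F)$.

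Now $t_1(a)$ and $\diag(Na, 1, (Na)^{-1}) \in \SL_3(F)$ induce the same automorphism of $\SL_2(F)$. By uniqueness of lifts, they induce the same automorphism of its cover. Applying (K2) in $\SL_3$ gives \eqref{eqn:symbol}.

For \eqref{eqn:parity}, let $w \in \GL_2(D) \subset \Gamma(\HH_1 \perp \HH_2)$ be the nontrivial permutation matrix, and put $z := t_1(a) t_2(a)$. Choose a lift $\tilde{t}_1$ of $t_1(a)$, and let $\tilde{t}_2$ be its conjugate by $w$. Since $w^2 = 1$, conjugation by $w$ exchanges $\tilde{t}_1$ and $\tilde{t}_2$. Hence
\[ \comm(z, w) = (\tilde{t}_1 \tilde{t}_2)(\tilde{t}_2 \tilde{t}_1)^{-1} = \beta([a], [a]). \]
On the other hand, $t_1(-1)w$ lies in the perfect subgroup $\SL_2(F)$ of $\GL_2(D)$, which $z$ centralizes. By \eqref{eqn:perfect},
\[ \comm(z, w) = \comm(z, t_1(-1)) = \comm(t_1(a), t_1(-1)) \, \beta([a], [-1]). \]
The last factor is $\pm 1$, so \eqref{eqn:symbol} identifies this with $(Na, -1)^k$.
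\end{proof}

We now construct a cover with $k = 1$. In types $\Un$ and $\GSpin$ we use the familiar embedding into a larger simply connected group; for $\GSpin$ see e.g.\ \cite[\S 2.1]{Ka14}. In the other types we first replace $\Gamma(W)$ by an extension by a lattice, and then remove the lattice.

\begin{proposition}\label{prop:xi}
For every admissible $W$, some class in $\Cov(\Gamma(W))$ pulls back to $\delta_W$.
\end{proposition}
\begin{proof}
In type $\Un$ let $U$ be a line, and in type $\GSpin$ let $U = \HH$. In both cases $\nu: \Gamma(U) \to C$ has a continuous homomorphic section $\sigma$. The map $g \mapsto g\sigma(\nu(g))^{-1}$ is a homomorphism $\Gamma(W) \to \Gsc(W \perp U)$ extending the inclusion of $\Gsc(W)$. The pull-back of $\delta_{W \perp U}$ has the required property.

In the other types, $C \simeq (\Z/2\Z)^s$ for some $s$. Let
\[ V := W \perp U_1 \perp \cdots \perp U_s \perp U' \perp U'', \]
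where the $s + 2$ new summands are hyperbolic planes. In the cover $\delta_V$, the preimage of $\{\pm 1\} \subset \Gsc(V)$ is central by \eqref{eqn:perfect}. Extend $\bmu_{m_F} \hookrightarrow \CC^\times$ to a character of this finite group, and push out. We obtain a cover of $\Omega(V)$, say $m$-fold, whose class pulls back to $\delta_V$. Commutators below are taken in this cover.

Choose $g_i \in \Gamma(U_i)$ such that $\nu(g_1), \ldots, \nu(g_s)$ is a basis of $C$. For $\lambda \in \Z^s$ put $\sigma(\lambda) := \prod_i g_i^{\lambda_i}$, and set
\[ P := \left\{ (g, \lambda) \in \Gamma(W) \times \Z^s : g\sigma(\lambda) \in \Omega(V) \right\}. \]
The projection $P \to \Gamma(W)$ is surjective, with discrete central kernel $(2\Z)^s$. Let $\tilde{P}$ be the pull-back of our cover along the homomorphism $(g, \lambda) \mapsto g\sigma(\lambda)$. We claim that the preimage of $(2\Z)^s$ is central in $\tilde{P}$, that is,
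\begin{equation}\label{eqn:central}
\comm(g_i^2, g\sigma(\lambda)) = 1 \qquad \text{for all } i \text{ and all } (g, \lambda) \in P.
\end{equation}

Fix $i$. Let $w \in \GL_2(D) \subset \Gamma(U' \perp U'')$ be the permutation matrix exchanging $U'$ and $U''$. Choose $g' \in \Gamma(U')$ with $\nu(g') = \nu(g_i)$, and put
\[ g'' := w g' w^{-1}, \qquad x' := g_i (g')^{-1}, \qquad x'' := g_i (g'')^{-1}. \]
Then $x'$ and $x''$ are commuting elements of $\Omega(V)$. The element $g\sigma(\lambda)$ differs from $(x'')^{\lambda_i}$ by an element of the perfect group $\Omega(U_i^\perp)$, which $g_i^2$ centralizes. So it suffices to show that $\comm(g_i^2, x'') = 1$.

We have $g_i^2 = (x')^2 (g')^2$. The element $(g')^2$ lies in the perfect group $\Omega((U_i \perp U'')^\perp)$, which $x''$ centralizes. Hence
\[ \comm(g_i^2, x'') = \comm(x', x'')^2. \]
Multiplying $w$ by a suitable element of $\Gamma(W)$, we get an element of $\Omega(V)$ that exchanges $x'$ and $x''$ by conjugation. Therefore $\comm(x', x'') = \comm(x'', x')$, so its square is $1$. This proves \eqref{eqn:central}.

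Since $(2\Z)^s$ is free, it lifts to a discrete central subgroup $\Lambda \subset \tilde{P}$. Then $\tilde{P}/\Lambda$ is an $m$-fold cover of $\Gamma(W)$. Over $\Omega(W)$, which embeds in $P$ by $g \mapsto (g, 0)$, it agrees with the cover of $\Omega(V)$. Its class thus pulls back to $\delta_W$.
\end{proof}

Apply this to $W'$, and fix $\xi \in \Cov(\Gamma(W'))$ pulling back to $\delta_{W'}$.

\begin{proposition}\label{prop:stable}
Let $W$ be admissible. Then $\delta_W$ has order $m_F$, and every class in $\Cov(\Gamma(W))$ is the restriction of a class
\begin{equation}\label{eqn:generators}
k\xi + \nu^*\alpha + j\kappa \in \Cov(\Gamma(W')), \qquad k, j \in \Z, \; \alpha \in \Cov(C).
\end{equation}
\end{proposition}
\begin{proof}
Clearly $m_F \delta_W = 0$. Suppose $k\delta_W = 0$. By Lemma \ref{lem:kernel}, there are $\alpha$ and $j$ such that \eqref{eqn:generators} restricts to zero on $\Gamma(W)$. Let $a \in D^\times$, and let $c \in F^\times$ satisfy $[c] = \nu(y)$ for some $y \in \Gamma(W_0)$. Lemma \ref{lem:beta} and \eqref{eqn:symbol} give
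\[ 1 = \comm(t_1(a), t_1(c) y^{-1}) = (Na, c)^k. \]
If $D \neq F$, every $c$ is allowed, and $N(D^\times)$ has index $\leq 2$ in $F^\times$. If $D = F$, then $Na$ is arbitrary, and the allowed $c$ form a subgroup of index $\leq 2$ by (G2). Now $F^\times/F^{\times m_F}$ contains $(\Z/m_F\Z)^2$, so each of its subgroups of index $\leq 2$ has exponent $m_F$. The non-degeneracy of the Hilbert symbol gives $m_F \mid k$.

Next we check that the image of $\Cov(\Gamma(W))$ in $\Cov(\Gsc(W))$ has at most $m_F$ elements. This follows from (K3), except in the case $(\Or, 4)$. There $W$ is similar to the space of Hermitian $2 \times 2$ matrices over a quadratic \'etale algebra $K$, with the determinant as quadratic form, and $\Gsc(W) = \SL_2(K)$. The reflection $X \mapsto \overline{X}$ acts on $\SL_2(K)$ through the nontrivial automorphism of $K|F$. As inner automorphisms fix $\Cov(\Gamma(W))$, the image lies in the invariants of \eqref{eqn:Moore}. These have the same order as the invariants of $\mu(K)$, namely $m_F$.

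The image contains $\delta_W$, so it equals $\Z\delta_W$. Subtracting a multiple of the restriction of $\xi$ and applying Lemma \ref{lem:kernel} completes the proof.
\end{proof}

\section{Classification of covers and of decomposed Levi subgroups}\label{sec:main}
Let $\mathcal{P}$ be the group of pairs $(k, \beta)$, where $k \in \Z/m_F\Z$ and $\beta$ is a skew-symmetric bicharacter of $C$, such that
\[ \beta([a], [a]) = \omega(Na)^k \qquad \text{for all } a \in D^\times. \]
The condition makes sense because $m_F$ is even. In types $\SO$, $\Or$ and $\SO^*$, the values of $\beta$ are $\pm 1$, so skew-symmetric means symmetric.

\begin{theorem}\label{thm:main}
Let $F$ be non-Archimedean, and let $W$ be isotropic with $\dim W \geq n_0$.
\begin{enumerate}
\item Every cover of $\Gamma(W)$ determines a unique $k \in \Z/m_F\Z$ such that its class pulls back to $k\delta_W$, and a unique bicharacter $\beta$ of $C$ such that
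\[ \comm(g, g') = \beta(\nu(g), \nu(g')), \qquad g \in \Gamma(U), \; g' \in \Gamma(U'), \]
for all orthogonal subspaces $U, U' \subset W$.
\item These invariants define a surjective homomorphism $\Cov(\Gamma(W)) \to \mathcal{P}$.
\item This homomorphism is bijective in types $\Un$, $\Or$ and $\GSpin$. In types $\SO$ and $\SO^*$, its kernel is $\{0, \kappa\}$, of order $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Extend the class to $\Gamma(W')$ by Proposition \ref{prop:stable}, which also gives the existence and uniqueness of $k$. Lemma \ref{lem:beta} provides $\beta$, and $(k, \beta) \in \mathcal{P}$ by \eqref{eqn:parity}. By (G2), both $\Gamma(\HH_1)$ and $\Gamma(W_0)$ map onto $C$. Hence $\beta$ is unique, and it is multiplicative in the class.

The class $\nu^*\alpha$ has invariants $(0, \comm_\alpha)$, where $\comm_\alpha$ is the commutator of $\alpha \in \Cov(C)$. The class $\kappa$ has invariants $(0, \beta_\kappa)$. Here $\beta_\kappa = 1$, except in type $\Or$, where $\beta_\kappa$ is the nontrivial bicharacter of $C/C^\circ$ and is not alternating.

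Let $(k, \beta) \in \mathcal{P}$. To show that it lies in the image, we subtract the invariants of the restriction of $k\xi$, and so assume $k = 0$. By skew-symmetry, $x \mapsto \beta(x, x)$ is a character of $C$, and it is now trivial on $C^\circ$. After multiplying by $\beta_\kappa$ if necessary, $\beta$ is alternating. Lemma \ref{lem:abelian} then gives (ii).

A class in the kernel has the form $\nu^*\alpha + j\kappa$ by Lemma \ref{lem:kernel}, with $j \in \{0, 1\}$ and $\comm_\alpha \beta_\kappa^j = 1$. In type $\Or$ this forces $j = 0$. In every type it follows that $\comm_\alpha = 1$, so $\alpha = 0$. Finally $\kappa \neq 0$ in types $\SO$ and $\SO^*$, by Lemma \ref{lem:kernel}.
\end{proof}

Let $\beta_\omega$ be the bicharacter of $F^\times/F^{\times 2}$ that equals $-1$ at $(x, y)$ exactly when $\omega(x) = \omega(y) = -1$.

\begin{corollary}\label{cor:Levi}
In the setting of Theorem \ref{thm:main}, let $\tilde{G}$ have invariants $(k, \beta)$, and let $M$ be as in \eqref{eqn:Levi} with $r \geq 1$. Then $\tilde{M}$ is decomposed if and only if
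\[ \beta\bigl(C^\circ, \nu(\Gamma(W^\flat))\bigr) = 1, \quad \text{and also} \quad \beta(C^\circ, C^\circ) = 1 \; \text{ when } r \geq 2. \]
In particular, $\tilde{G}$ is totally decomposed if and only if $\beta(C^\circ, C) = 1$.

Suppose that $\beta \neq 1$ and that \eqref{eqn:Levi} has at least two nontrivial factors. In type $\Un$, $\tilde{M}$ is never decomposed. In type $\SO$, it is decomposed exactly when $r = 1$, $W^\flat$ is an anisotropic plane split by $F_\omega$, and $\beta = \beta_\omega$.
\end{corollary}
\begin{proof}
The first two assertions follow from Theorem \ref{thm:main} (i), the equality $\nu(\GL_d(D)) = C^\circ$, and (G2). In types $\Un$ and $\SO$ we have $C^\circ = C$. By (G2), the only case left to consider is type $\SO$ with $r = 1$ and $W^\flat$ an anisotropic plane, say split by $K$. The criterion then says that $\beta$ is the nontrivial bicharacter of $F^\times/N_{K|F}(K^\times)$. Its diagonal is the quadratic character attached to $K$ and must equal $\omega^k$. This forces $K = F_\omega$.
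\end{proof}

\begin{remark}
In types $\SO$, $\Or$ and $\SO^*$, all $m$-fold covers are totally decomposed if and only if $m$ is odd. Indeed, $\beta$ takes values in $\bmu_m \cap \{\pm 1\}$. For even $m$, apply Lemma \ref{lem:abelian} to a nontrivial alternating bicharacter of $F^\times/F^{\times 2}$.
\end{remark}

\section{Comparison with BD-covers}\label{sec:BD}
We keep the hypotheses of Theorem \ref{thm:main}. Let $p$ be the residual characteristic of $F$. For connected $G$, a \emph{BD-class} is the class of an $m$-fold BD-cover with $m \mid m_F$. Such a class is a multiple of the class of the $m_F$-fold cover attached to the same $\mathbf{K}_2$-extension. Passing from $\mathbf{K}_2$-extensions to covers respects Baer sums \cite[Proposition 3.1]{Li25}. Hence the BD-classes form a subgroup of $\Cov(\Gamma(W))$, and each contains an $m_F$-fold BD-cover.

We begin with type $\Un$. In the standard coordinates, the invariant quadratic forms are
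\begin{equation}\label{eqn:Q-unitary}
Q = a \sum_i \mathsf{X}_i^2 + b \sum_{i < j} \mathsf{X}_i \mathsf{X}_j, \qquad a, b \in \Z.
\end{equation}
All of them come from $\mathbf{K}_2$-extensions. Indeed, $(a, b) = (1, 0)$ is obtained by restriction from the symplectic group of the $F$-space underlying $W$, and $(1, 1)$ from the embedding into $\SU(W \perp U)$ in Proposition \ref{prop:xi}. The $m_F$-fold cover has $k = 2a - b$. The next result completes the counterexamples in \cite[Propositions 5.2 and 5.4]{Li25} to a criterion.

\begin{proposition}\label{prop:unitary}
Let $\tilde{G}$ be an $m$-fold BD-cover in type $\Un$, with quadratic form \eqref{eqn:Q-unitary}. Let $m_p$ be the $p$-part of $m$, and put
\[ e := \begin{cases} 2m_p, & \text{if $p$ is odd, $E|F$ is ramified and $m_F/m$ is odd,} \\ m_p, & \text{otherwise.} \end{cases} \]
A Levi subgroup with at least two nontrivial factors is decomposed in $\tilde{G}$ if and only if $e \mid b$.
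\end{proposition}
\begin{proof}
Take a line $L \subset W_0$. On the torus with $F$-points $t(E^\times) \times \Gamma(L)$, the crossed terms of $Q$ are $b\,\mathsf{Z}(\mathsf{X} - \mathsf{Y})$, where $\mathsf{X}, \mathsf{Y}$ are the two conjugate coordinates of the first factor and $\mathsf{Z}$ is that of the second. For such crossed terms, Weissman's commutator formula \cite[\S 1.3]{We16} gives
\[ \comm(t(z), u) = (z, u)_{E, m}^b, \qquad z \in E^\times, \; u \in E^1 = \Gamma(L), \]
as worked out in the proof of \cite[Proposition 5.4]{Li25}. So $\beta = 1$ if and only if $(E^1)^b \subset E^{\times m}$. By Corollary \ref{cor:Levi}, it remains to show that the image of $E^1$ in $E^\times/E^{\times m}$ has exponent $e$. Write $m = m_p m'$.

Suppose $m_p > 1$. Then $F$ has characteristic zero, and $E^\times/E^{\times m_p}$ is a free $\Z/m_p\Z$-module. The image of $E^1$ in it has exponent $m_p$ provided that $E^1 \not\subset E^{\times p}$, which we now check.
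\begin{itemize}
\item Let $p$ be odd. If $u = x^p \in E^1$, then $u^2 = (x/\overline{x})^p$, so $u \in (E^1)^p$. But $E^1 \neq (E^1)^p$, because the profinite group $E^1$ has a nontrivial pro-$p$ part.
\item Let $p = 2$. We have $z/\overline{z} \equiv Nz$ modulo $E^{\times 2}$. At least four square classes of $F$ are norms from $E$, and only two become squares in $E$.
\end{itemize}

In $E^\times/E^{\times m'}$, only the prime-to-$p$ torsion of $E^1$ contributes. Let $q$ be the order of the residue field of $F$, so that $m' \mid q - 1$. If $E|F$ is unramified, this torsion group is $\mu_{q+1} = (\mu_{q^2 - 1})^{q-1}$, which lies in $E^{\times m'}$. If $E|F$ is ramified, it is trivial for $p = 2$, and is $\{\pm 1\}$ for odd $p$. In the last case, $-1 \in E^{\times m'}$ if and only if $(q-1)/m'$ is even, i.e.\ $m_F/m$ is even.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $F$ be non-Archimedean, and let $W$ be isotropic with $\dim W \geq n_0$.
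\begin{enumerate}
\item In types $\SO$ and $\SO^*$, a class is totally decomposed if and only if it is a BD-class. There are $m_F$ such classes.
\item In type $\Or$, restriction is a bijection from the totally decomposed classes onto the BD-classes of $\SO(W)$.
\item In type $\GSpin$, the totally decomposed classes are the pull-backs of the BD-classes of $\SO(W)$. There are $m_F/2$ of them.
\item In type $\Un$, the totally decomposed classes form a cyclic group, of order $m_F$ if $E = F_\omega$ and of order $m_F/2$ otherwise. They are all BD-classes unless $p = 2$ and $E = F_\omega$, in which case exactly half of them are.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) BD-classes are totally decomposed by Li's argument, which applies to both types. Namely, every Weyl-invariant $Q$ is a multiple of $\sum_i \mathsf{X}_i^2$. So the cocharacter lattices of different factors of a Levi subgroup are orthogonal, and this implies decomposability by \cite[Proposition 3.1, Corollary 3.4 and Proposition 3.5]{Li25}.

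A pair $(k, 1)$ lies in $\mathcal{P}$ exactly when $k$ is even. By Theorem \ref{thm:main} and Corollary \ref{cor:Levi}, the totally decomposed classes form a group of order $m_F$, generated by $\kappa$ and any class with invariants $(2, 1)$. It suffices to find such generators among the BD-classes.

Take the $\mathbf{K}_2$-extension of $\SL_D(W)$ with $Q = 1$ on coroots. Its restriction to $G$ has $Q = \sum_i \mathsf{X}_i^2$, hence invariants $(2, 1)$. Next, the even Clifford group is a central extension of $G$ by $\Gm$ as Zariski sheaves, by Hilbert 90. Its push-out along $\Gm \to \mathbf{K}_2$, $x \mapsto \{x, c_0\}$, is a $\mathbf{K}_2$-extension whose $m_F$-fold cover has class $\kappa$.

(ii) The condition $\beta(C^\circ, C) = 1$ means $\beta \in \{1, \beta_\kappa\}$. For either choice, $(k, \beta) \in \mathcal{P}$ exactly when $k$ is even. So there are $m_F$ totally decomposed classes, and they restrict to totally decomposed classes of $\SO(W)$. One that restricts to zero has $k = 0$, so it is $0$ or $\kappa$. Since $\kappa$ has nonzero restriction, the map is injective. It is bijective by (i).

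(iii) The totally decomposed classes correspond bijectively to the pairs $(k, 1)$ with $k$ even. Pull-back from $\SO(W)$ preserves $k$ and the condition $\beta = 1$, so (i) applies.

(iv) The totally decomposed classes correspond bijectively to the $k \in \Z/m_F\Z$ with $(\omega \circ N)^k = 1$. We have $\omega \circ N = 1$ if and only if $E = F_\omega$, which gives the orders. By Proposition \ref{prop:unitary} with $m = m_F$, the BD-classes among them are those with $k = 2a - b$ and $e \mid b$. These are all $k$ if $e$ is odd, and the even $k$ if $e$ is even. Finally, $e$ is odd exactly when $p$ is odd and $E|F$ is unramified, that is, when $p$ is odd and $E = F_\omega$.
\end{proof}

\begin{remark}
Let $|F^\times/F^{\times 2}| = 2^s$. In types $\SO$ and $\SO^*$, Theorem \ref{thm:main} gives $|\Cov(\Gamma(W))| = 2^{1 + s(s-1)/2} m_F$. The BD-classes thus have index $4$ when $p$ is odd. The first instance of the exception in (iv) is $\Q_2(\sqrt{-1})|\Q_2$.
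\end{remark}

\section{The cases of small dimension}\label{sec:small}
Recall that $W = \HH \perp W_0$ with $W_0 \neq 0$. The cases with $\dim W < n_0$ are the quadratic spaces of dimension $3$ or $4$, and type $\SO^*$ in dimension $3$. For $\SO(3)$ the group $\Gamma(W_0)$ is trivial. In the other cases we list the possible pairings \eqref{eqn:phi}, which suffices by Proposition \ref{prop:reduction}.

\begin{proposition}\label{prop:small-stable}
In the cases $(\Or, 3)$, $(\Or, 4)$ and $(\SO^*, 3)$, the pairings arising from covers are exactly
\[ \phi(a, g) = \beta([a], \nu(g)), \qquad (k, \beta) \in \mathcal{P}. \]
\end{proposition}
\begin{proof}
All these pairings occur, by restriction from a larger group and Theorem \ref{thm:main}. In the two admissible cases there are no others, by Proposition \ref{prop:stable} and Lemmas \ref{lem:beta} and \ref{lem:parity}. In the case $(\Or, 3)$ we have $\Gamma(W_0) = \{1, \tau\}$, and $\phi(\cdot, \tau)$ is a character of $F^\times/F^{\times 2}$. Since $C = C^\circ \times \langle \nu(\tau) \rangle$, the pairing comes from an alternating $\beta$, and $(0, \beta) \in \mathcal{P}$.
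\end{proof}

For the remaining groups, put $K := F$ if $\dim W = 3$, and let $K$ be the discriminant algebra of $W$ if $\dim W = 4$. Denote the standard involution of $K$ by $z \mapsto \overline{z}$. In type $\GSpin$, the exceptional isomorphisms read
\begin{equation}\label{eqn:GL2}
\begin{gathered}
\Gamma(W) = \{ g \in \GL_2(K) : \det g \in F^\times \}, \qquad \nu = \det, \\
t(a) = \diag(a, 1), \qquad \Gamma(W_0) = \{ \diag(z, \overline{z}) : z \in K^\times \}.
\end{gathered}
\end{equation}
The groups of type $\SO$ are the quotients by $F^\times$. In both types we regard $\phi$ as a pairing on $F^\times \times K^\times$. Let $(\cdot, \cdot)_K$ be the Hilbert symbol with values in $\mu(K)$.

\begin{proposition}\label{prop:small-GL2}
In type $\GSpin$ with $\dim W \in \{3, 4\}$, the pairings arising from covers are exactly
\[ \phi(a, z) = \psi\bigl( (a, z^2 \overline{z})_K \bigr) \, \alpha(a, z\overline{z}), \]
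where $\psi$ is a character of $\mu(K)$ and $\alpha$ is an alternating bicharacter of $F^\times$. In type $\SO$, they are exactly those of the above that are trivial on $F^\times \times F^\times$.
\end{proposition}
\begin{proof}
In the cover of $\SL_3(K)$ attached to $\psi$, diagonal matrices $(x_i)$ and $(y_i)$ have commutator $\prod_i \psi((x_i, y_i)_K)$, by (K2). Pull this cover back along $g \mapsto \diag(g, \det g^{-1})$. The resulting pairing is $\psi((a, z)_K (a, z\overline{z})_K)$. These covers restrict to all classes on $\SL_2(K)$, by (K3) and \eqref{eqn:Moore}. Lemmas \ref{lem:kernel} and \ref{lem:abelian} now give the first assertion.

A cover pulled back from $\SO(W)(F)$ has $\phi(F^\times, F^\times) = 1$. Conversely, assume this condition. For a scalar $z \in F^\times$, the character $\comm(\cdot, z)$ is then trivial on $t(F^\times)$, and it is trivial on $\SL_2(K)$ by \eqref{eqn:perfect}. So the preimage of $F^\times$ is central. By the proof of Lemma \ref{lem:abelian}, it has a continuous character of finite order extending $\bmu_m \hookrightarrow \CC^\times$. The push-out along this character is a cover of $\SO(W)(F)$ with pairing $\phi$.
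\end{proof}

\begin{remark}\label{rem:sharp}
Neither implication of Theorem \ref{thm:converse} (i) extends to $\SO(4)$. The split group has BD-covers that are not totally decomposed \cite[Remark 6.2]{Li25}.

For the other direction take $K = F_\omega$, and restrict from a larger special orthogonal group a cover with invariants $(1, \beta_\omega)$. Since $\nu(\Gamma(W_0)) = \ker \omega$, the restriction is totally decomposed. It pulls back to $\delta_W$, which has even order $m_F$ by Proposition \ref{prop:stable} for $(\Or, 4)$. On the other hand, a $\mathbf{K}_2$-extension of this group has $Q = a(\mathsf{X}_1^2 + \mathsf{X}_2^2)$, by the proof of \cite[Proposition 6.3]{Li25}. So BD-classes pull back to even multiples of $\delta_W$, and our class is not one of them.
\end{remark}

\section{On Archimedean fields}\label{sec:arch}
Let $F$ be Archimedean, and $W = \HH \perp W_0$ with $W_0 \neq 0$.

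\begin{proposition}\label{prop:arch}
Every cover is totally decomposed unless $F = \R$ and the type is $\SO$, $\Or$ or $\GSpin$. In these cases $\phi$ is determined by the character
\[ \phi(-1, \cdot): \pi_0(\Gamma(W_0)) \to \{\pm 1\}, \]
and every such character arises from a twofold cover.
\end{proposition}
\begin{proof}
The pairing $\phi$ is locally constant, and $D^\times$ is connected unless $D = \R$. Together with Proposition \ref{prop:reduction}, this proves everything except the existence statement.

Recall that the covers of a Lie group with finitely many components correspond, by restriction, to those of a maximal compact subgroup. In type $\Or$, take the subgroup $\Or(n_+) \times \Or(n_-)$ given by an orthogonal basis adapted to $\HH \perp W_0$. The element $t(-1)$ is a reflection in each factor. Hence the Pin covers of the two factors give, for $\phi(-1, \cdot)$, the determinants on the positive and on the negative part of $W_0$. These generate the characters of $\pi_0(\Gamma(W_0))$. Type $\SO$ follows by restriction.

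In type $\GSpin$, suppose that $W_0$ contains a definite plane. Then the scalars $\R^\times$ lie in the identity component of $\Gamma(W_0)$, and we pull back from type $\SO$. Otherwise $W_0$ is a line or $\HH$, and \eqref{eqn:GL2} holds with $K = \R$ or $\R \times \R$. Take the cover of $\GL_2(\R)$ given by the Pin cover of $\Or(2)$. Its pull-backs along the projections $\Gamma(W) \to \GL_2(\R)$ yield the sign characters of the factors of $K^\times$, which generate all characters of $\pi_0(K^\times)$.
\end{proof}

\begin{theorem}\label{thm:real}
Let $W$ be an isotropic real quadratic space with $\dim W \geq 5$. A cover of $\SO(W)(\R)$ is totally decomposed if and only if it is equivalent to a BD-cover.
\end{theorem}
\begin{proof}
The ``if'' part is \cite[Corollary 4.6]{Li25}. For the converse, we first show that a totally decomposed cover splits over the connected group $\Gsc(W)$.

We may assume that the signature satisfies $1 \leq n_+ \leq n_-$, so $n_- \geq 3$. The group $\pi_1(\Gsc(W))$ is the kernel of the sum map
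\[ \pi_1(\SO(n_+)) \times \pi_1(\SO(n_-)) \to \Z/2\Z. \]
It is trivial if $n_+ = 1$. Otherwise it is generated by the loop of rotations $\rho(\theta) \in \GL_2(\R) \subset \Gamma(W)$, $0 \leq \theta \leq 2\pi$, which turns a positive and a negative plane simultaneously. Lift $\rho$ to a one-parameter subgroup $\tilde{\rho}$ of the cover, and let $t_1, t_2$ be the diagonal entries of $\GL_2(\R)$. Conjugation by $t_1(-1)$ sends $\tilde{\rho}(\theta)$ to $\tilde{\rho}(-\theta)$, and $\rho(\pi) = t_1(-1) t_2(-1)$. Hence
\[ \tilde{\rho}(-2\pi) = \comm(t_1(-1), \rho(\pi)) = \comm(t_1(-1), t_2(-1)) = 1. \]
So the loop lifts to a loop, and the cover splits over $\Gsc(W)$.

Since $C = \R^\times/\R^{\times 2}$ is cyclic, $\Cov(C) = 0$ by Lemma \ref{lem:abelian}. By Lemma \ref{lem:kernel}, the class of the cover is $0$ or $\kappa$. Both are BD-classes, by the construction in the proof of Theorem \ref{thm:converse} (i).
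\end{proof}

\end{document}
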